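\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\Ccc}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Betti numbers of powers of fiber products]{Betti numbers and regularity\\ of symbolic powers of fiber products}
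\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, over an arbitrary field, all graded Betti numbers of the symbolic and ordinary powers of a fiber product of homogeneous ideals. This refines the depth and regularity formulas of Do, Nguyen and Seyed Fakhari. We also settle their two questions on simplifying the regularity formula. The first has a positive answer: unless $I$ is generated by linear forms, $I^{(s)}$ has a minimal generator of degree at least $2s$. The second has a negative answer: there are squarefree monomial ideals with $\reg I^{(s+1)}<\reg I^{(s)}$ for infinitely many $s$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and standard graded polynomial rings $R=\kk[x_1,\dots,x_m]$ and $S=\kk[y_1,\dots,y_n]$, where $m,n\ge1$. Write $\mm,\nn$ for their graded maximal ideals, and let $I\subseteq\mm$, $J\subseteq\nn$ be homogeneous ideals. The algebra $(R/I)\times_\kk(S/J)$ is the quotient of $T=R\otimes_\kk S$ by $F=I+J+\mm\nn$, and $F$ is called the \emph{fiber product} of $I$ and $J$. One would like to read the homological invariants of the powers of $F$ from those of the powers of $I$ and $J$, as is done for the sum $I+J$ in \cite{HJKN,HNTT}.

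The minimal free resolution of $F$ itself was constructed by Geller \cite{Ge}. Nguyen and Vu \cite{NV} studied $F^s$ by means of Betti splittings, in characteristic zero and for monomial ideals. Local cohomology of powers of $F$ is treated in \cite{OR,TS}. Betti numbers of symbolic powers of edge ideals of complete graphs, which are iterated fiber products, are studied in \cite{CDGR}. The most general result on $F^{(s)}$ that we know is due to Do, Nguyen and Seyed Fakhari \cite[Theorem 1.1]{DNS}. It says that if $I\subseteq\mm^2$, $J\subseteq\nn^2$, and $R/I$, $S/J$ have positive depth, then $\depth(T/F^{(s)})=1$ and
\begin{equation}\label{eq_DNS}
\reg F^{(s)}=\max_{i\in[1,s]}\bigl\{2s,\ \reg I^{(i)}+s-i,\ \reg J^{(i)}+s-i\bigr\}.
\end{equation}

These two formulas give the size of the Betti table of $F^{(s)}$. Our first result gives all of its entries. We put $\deg x_i=(1,0)$, $\deg y_j=(0,1)$, and write
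\[
P_W=\sum_{l,c,d}\dim_\kk\Tor_l^T(W,\kk)_{(c,d)}\,t^lu^cv^d
\]
for the Poincar\'e series of a bigraded ideal $W$ of $T$. This applies in particular to ideals extended from $R$ or $S$. By convention, $I^{(i)}=R$ and $J^{(i)}=S$ for $i\le0$.

\begin{thm}[= Corollary \ref{cor_symbolic}]\label{thm_main}
Suppose that $R/I$ and $S/J$ have positive depth, and let $s\ge1$. For $\sigma=(p,a,q,b)$ and $e\in\{0,1\}$, put
\begin{align*}
\beta_e&=\beta_{p,p+a}\bigl(I^{(s-b+e)}\bigr),& z_e&=\beta_{p,p+a}\bigl((I^{(s-b+e)})_{\ge a}\bigr),\\
\beta'_e&=\beta_{q,q+b}\bigl(J^{(s-a+e)}\bigr),& z'_e&=\beta_{q,q+b}\bigl((J^{(s-a+e)})_{\ge b}\bigr).
\end{align*}
Let $r$ be the rank of the map induced by $I^{(s-b+1)}\subseteq I^{(s-b)}$ on $\Tor^R_p(-,\kk)_{p+a}$, and $r'$ the rank of the map induced by $J^{(s-a+1)}\subseteq J^{(s-a)}$ on $\Tor^S_q(-,\kk)_{q+b}$. Set
\begin{equation}\label{eq_gamma}
\begin{aligned}
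\varepsilon(\sigma)&=rz'_1+z_1r'-rr',\\
\gamma_0(\sigma)&=(z_0-z_1)(z'_0-z'_1)+\beta_0z'_1+z_1\beta'_0-\varepsilon(\sigma),\\
\gamma_1(\sigma)&=\beta_1z'_1+z_1\beta'_1-\beta_1\beta'_1-\varepsilon(\sigma).
\end{aligned}
\end{equation}
Then
\[
P_{F^{(s)}}=P_{I^{(s)}}+P_{J^{(s)}}+\sum_{p,q\ge0}\ \sum_{a,b\ge1}\bigl(\gamma_0(\sigma)+t\gamma_1(\sigma)\bigr)\,t^{p+q}u^{p+a}v^{q+b}.
\]
If $\chara\kk=0$, or if $I$ and $J$ are monomial ideals, then $\varepsilon=0$. In these cases the Betti table of $F^{(s)}$ is determined by $m$, $n$ and the Betti tables of $I^{(i)}$ and $J^{(i)}$ for $1\le i\le s$.
\end{thm}

The term $\varepsilon$ cannot be omitted in positive characteristic (Example \ref{ex_char2}). For $I\subseteq\mm^2$ and $J\subseteq\nn^2$, the same method gives the Betti numbers of $F^s$ over every field (Corollary \ref{cor_ordinary}). This also covers the symbolic powers when $R/I$ or $S/J$ has depth zero. The proof breaks the Koszul complex into a direct sum of complexes with three terms. It rests on the splitting of filtered complexes of vector spaces that is familiar from persistent homology \cite{Ba}.

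Two questions in \cite{DNS} concern the simplification of \eqref{eq_DNS}. Question 6.4 there asks whether $\reg I^{(s)}\ge2s$ for every non-zero ideal $I\subseteq\mm^2$ without embedded primes. This would make the term $2s$ superfluous, and the monomial case is \cite[Lemma 4.4]{DNS}. We show that the answer is positive even when there are embedded primes. Let $d(H)$ denote the largest degree of a minimal homogeneous generator of $H$. The zero ideal counts as generated by linear forms.

\begin{thm}[= Theorem \ref{thm_2s} and Corollary \ref{cor_reg}]\label{thm_main2}
If $I$ is not generated by linear forms, then $\reg I^{(s)}\ge d(I^{(s)})\ge2s$ for all $s\ge1$. If in addition $R/I$ and $S/J$ have positive depth, then
\[
\reg F^{(s)}=\max_{i\in[1,s]}\bigl\{\reg I^{(i)}+s-i,\ \reg J^{(i)}+s-i\bigr\}.
\]
\end{thm}

The simplest formula one could hope for is
\begin{equation}\label{eq_simple}
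\reg F^{(s)}=\max\{\reg I^{(s)},\reg J^{(s)}\}.
\end{equation}
Examples in \cite{DNS} show that it can fail for $s=2$, and \cite[Question 6.7]{DNS} asks whether it holds for $s\gg0$ when $I$ and $J$ have no embedded primes. It does not, even for squarefree monomial ideals, and among these the first failure occurs in height three.

\begin{thm}[= Theorem \ref{thm_large}]\label{thm_main3}
Let $I\subseteq\mm^2$ and $J\subseteq\nn^2$ be not both zero, with $R/I$ and $S/J$ of positive depth.
\begin{enumerate}[\quad\rm(i)]
\item Equality \eqref{eq_simple} holds for infinitely many $s$.
\item It holds for all $s$ if $I$ and $J$ are squarefree monomial ideals whose associated primes have height at most $2$.
\item For every $h\ge3$, one can choose a squarefree monomial ideal $I$ of pure height $h$, and a copy $J$ of $I$, such that for $q\gg0$ and $1\le j\le h-2$,
\[
\reg I^{(hq+j)}<\reg I^{(hq)}\quad\text{and}\quad \reg F^{(hq+j)}=\reg I^{(hq)}+j.
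\]
\end{enumerate}
\end{thm}

Thus \eqref{eq_simple} can fail on a set of exponents of density arbitrarily close to $1$. Part (iii) also bears on the function $\reg I^{(s)}$ itself. It is non-decreasing for edge ideals of very well-covered graphs \cite[Proposition 5.6]{MMVV} and for cover ideals of graphs \cite[Theorem 4.1]{SF}. On the other hand, it need not be eventually linear for cover ideals \cite{DHNT}, and it can grow quadratically for prime ideals \cite{HT}. We are not aware of an earlier squarefree monomial ideal for which it fails to be monotone.

\medskip
\noindent{\bf Organization}. Section \ref{sect_background} collects preliminary facts. Section \ref{sect_decomposition} shows that $F^{(s)}$ and $F^s$ are instances of a single construction, whose Betti numbers are found in Section \ref{sect_Betti}. Theorems \ref{thm_main2} and \ref{thm_main3} are proved in Sections \ref{sect_reg} and \ref{sect_large}. Section \ref{sect_remarks} contains an example and two problems left open.

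\section{Background}\label{sect_background}

For a homogeneous ideal $H\subseteq R$, we write $\beta_{p,j}(H)=\dim_\kk\Tor_p^R(H,\kk)_j$. This number lies in \emph{row} $j-p$ of the Betti table, and $\reg H$ is the index of the last non-zero row. We put $\reg(0)=-\infty$. Tensor products are taken over $\kk$.

The Koszul complex $A(H)$ is the direct sum of the spaces $A_{p,a}(H)=\bigwedge^pR_1\otimes H_a$, with differential $\partial\colon A_{p,a}(H)\to A_{p-1,a+1}(H)$. Let $Z_{p,a}(H)$ and $B_{p,a}(H)$ be the cycles and boundaries in $A_{p,a}(H)$, so that
\[
\Tor_p^R(H,\kk)_{p+a}=Z_{p,a}(H)/B_{p,a}(H).
\]
Put $z_{p,a}(H)=\dim_\kk Z_{p,a}(H)$.

\begin{lem}\label{lem_cycles}
We have $z_{p,a}(H)=\beta_{p,p+a}(H_{\ge a})$, and this number is determined by $m$ and the Betti table of $H$.
\end{lem}
\begin{proof}
The equality holds because $Z_{p,a}(H_{\ge a})=Z_{p,a}(H)$ and $B_{p,a}(H_{\ge a})=0$. The Betti table and $m$ determine the Hilbert function of $H$. Moreover $z_{0,a}(H)=\dim_\kk H_a$, and for $p\ge1$ the rank--nullity theorem gives
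\[
z_{p,a}(H)=\tbinom mp\dim_\kk H_a-z_{p-1,a+1}(H)+\beta_{p-1,p+a}(H).\qedhere
\]
\end{proof}

The next criteria are known; see \cite{AM,HNTT,NV}. We recall the short proofs.

\begin{lem}\label{lem_vanishing}
Let $H'\subseteq H$ be proper homogeneous ideals of $R$. All the maps $\Tor_p^R(H',\kk)\to\Tor_p^R(H,\kk)$ are zero in each of the following cases.
\begin{enumerate}[\quad\rm(i)]
\item $\chara\kk=0$, and $H$ contains the partial derivatives of all elements of $H'$.
\item $H$ and $H'$ are monomial ideals, and $f/x_j\in H$ whenever $f\in H'$ is a monomial divisible by $x_j$.
\end{enumerate}
\end{lem}
\begin{proof}
View $A(R)$ as the algebra of polynomial differential forms, so that $\partial$ is contraction with the Euler vector field. Let $0\ne\omega\in Z_{p,a}(H')$. In case (i), we have $d\omega\in A(H)$, and Cartan's formula gives $\partial(d\omega)=(p+a)\omega$. In case (ii), we may assume that $\omega$ has a multidegree $\alpha\neq0$. Choose $j$ with $\alpha_j>0$. The coefficients of $dx_j\wedge\omega$ are divisible by $x_j$, so $\eta=(dx_j\wedge\omega)/x_j$ lies in $A(H)$, and $\partial\eta=\omega$.
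\end{proof}

\subsection{Symbolic powers}
As in \cite{DNS}, we define
\[
I^{(s)}=\bigcap_{P\in\Ass(R/I)}(I^sR_P\cap R).
\]

\begin{lem}\label{lem_symbolic}
Let $I\subseteq\mm$ be a homogeneous ideal and $s\ge1$.
\begin{enumerate}[\quad\rm(i)]
\item $f\in I^{(s)}$ if and only if $wf\in I^s$ for some non-zerodivisor $w$ on $R/I$.
\item If $\depth(R/I)\ge1$, then $\depth(R/I^{(s)})\ge1$.
\item $I^{(s)}\subseteq\mm^s$.
\item If $\chara\kk=0$ or $I$ is monomial, then $I^{(s+1)}\subseteq I^{(s)}$ induces the zero map on $\Tor^R(-,\kk)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is prime avoidance applied to $I^s:f$. It shows that a non-zerodivisor on $R/I$ is a non-zerodivisor on $R/I^{(s)}$, which gives (ii).

By the Zariski--Nagata theorem (see \cite{DDGHN}), the $s$-th symbolic power of a prime in a regular local ring lies in the $s$-th power of the maximal ideal. Since $I^{(s)}\subseteq P^{(s)}$ for a minimal prime $P$ of $I$, we get (iii).

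For (iv) we use Lemma \ref{lem_vanishing}. If $wf\in I^{s+1}$ and $D$ is a derivation, then $w^2Df=wD(wf)-wfDw\in I^s$. By (i), this settles the case $\chara\kk=0$. If $I$ is monomial and $P\in\Ass(R/I)$, then $I^sR_P\cap R=I(P)^s$, where $I(P)$ is obtained from $I$ by setting the variables outside $P$ equal to $1$. Dividing a monomial of $I(P)^{s+1}$ by one of its variables leaves a monomial of $I(P)^s$.
\end{proof}

For $C\subseteq[m]=\{1,\dots,m\}$ and $\alpha\in\Z^m$, put $P_C=(x_i:i\in C)$, $\alpha(C)=\sum_{i\in C}\alpha_i$ and $|\alpha|=\alpha([m])$. The following is a weak form of Takayama's formula \cite{Ta}.

\begin{lem}\label{lem_Takayama}
Let $I\neq(0)$ be a squarefree monomial ideal with minimal primes $P_C$, $C\in\Ccc$. For $\alpha\in\Z^m$, put
\[
G_\alpha=\{i:\alpha_i<0\},\qquad \Ccc_s(\alpha)=\{C\in\Ccc: C\cap G_\alpha=\emptyset,\ \alpha(C)<s\}.
\]
Then $\dim_\kk H^j_\mm(R/I^{(s)})_\alpha$ depends on $(s,\alpha)$ only through $G_\alpha$ and $\Ccc_s(\alpha)$. It is zero if $\Ccc_s(\alpha)$ is empty.
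\end{lem}
\begin{proof}
We have $I^{(s)}=\bigcap_{C\in\Ccc}P_C^s$. Consider the summand of the \v{C}ech complex of $R/I^{(s)}$ in which the variables indexed by $E\subseteq[m]$ are inverted. Its part of degree $\alpha$ has basis $x^\alpha$ if $E$ contains $G_\alpha$ and is disjoint from some member of $\Ccc_s(\alpha)$, and it is zero otherwise. In these bases the differentials are given by the usual signs.
\end{proof}

\section{Bigraded decompositions}\label{sect_decomposition}

\begin{notn}\label{notn_W}
Fix $s\ge1$. Let $(K_i)_{i\le s}$ and $(L_i)_{i\le s}$ be descending chains of homogeneous ideals of $R$ and $S$, such that
\begin{itemize}
\item $K_i=R$ and $L_i=S$ for $i\le0$;
\item $K_s\subseteq\mm^s$ and $L_s\subseteq\nn^s$.
\end{itemize}
Define
\[
W=\bigoplus_{a,b\ge0}(K_{s-b})_a\otimes(L_{s-a})_b .
\]
Since the chains are descending, $W$ is a bigraded ideal of $T$.
\end{notn}

Both kinds of powers of $F$ have this form. Part (1) below is essentially \cite[Lemmas 3.2 and 3.3]{DNS}, and we give the proof because $I$ and $J$ may now contain linear forms. Part (2) reinterprets \cite[Lemma 2.10]{DNS}.

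\begin{lem}\label{lem_decomposition}
\begin{enumerate}[\quad\rm(1)]
\item If $R/I$ and $S/J$ have positive depth, then $F^{(s)}=W$ for the chains $K_i=I^{(i)}$ and $L_i=J^{(i)}$.
\item If $I\subseteq\mm^2$ and $J\subseteq\nn^2$, then $F^s=W$ for the chains given by $K_i=\mm^{s-i}I^i$ and $L_i=\nn^{s-i}J^i$ for $1\le i\le s$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The chains satisfy Notation \ref{notn_W} by Lemma \ref{lem_symbolic}(iii). As $T/F$ embeds in $R/I\oplus S/J$, each of its associated primes is $P+\nn$ with $P\in\Ass(R/I)$, or $Q+\mm$ with $Q\in\Ass(S/J)$. Since $P\ne\mm$, the ideals $F$ and $I+\nn$ agree locally at $P+\nn$. In particular, every such $P+\nn$ is associated to $F$.

The ideal $\nn$ is nilpotent in
\[
T/(I+\nn)^s=\bigoplus_{b<s}(R/I^{s-b})\otimes S_b,
\]
so localizing this ring at $P+\nn$ amounts to inverting $R\setminus P$. Hence
\[
F^sT_{P+\nn}\cap T=\bigoplus_{b\ge0}(I^{s-b}R_P\cap R)\otimes S_b,
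\]
where $I^i=R$ for $i\le0$. The intersection over all $P$ is $\bigoplus_bI^{(s-b)}\otimes S_b$. In the same way, the primes $Q+\mm$ give $\bigoplus_aR_a\otimes J^{(s-a)}$. These two ideals intersect in $W$.

(2) Since $IJ\subseteq(\mm\nn)^2$, expanding the power gives
\[
F^s=\mm^s\nn^s+\sum_{i=1}^sK_i\nn^{s-i}+\sum_{i=1}^sL_i\mm^{s-i}.
\]
Here $K_i\subseteq\mm^{s+1}$ and $L_i\subseteq\nn^{s+1}$ for $i\ge1$. If $a,b\ge s$, both $F^s$ and $W$ contain $R_a\otimes S_b$. If $b<s$, then $(F^s)_{(a,b)}=(K_{s-b})_a\otimes S_b$. This is $W_{(a,b)}$, because $(K_{s-b})_a\ne0$ forces $a>s$ and so $L_{s-a}=S$. The case $a<s$ is symmetric.
\end{proof}

\section{Betti numbers of symbolic and ordinary powers}\label{sect_Betti}

We work in the setting of Notation \ref{notn_W}. For $\sigma=(p,a,q,b)$ with $p,q\ge0$ and $a,b\ge1$, and for $e\in\{0,1\}$, put
\begin{align*}
Z_e&=Z_{p,a}(K_{s-b+e}),&B_e&=B_{p,a}(K_{s-b+e}),\\
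Z'_e&=Z_{q,b}(L_{s-a+e}),&B'_e&=B_{q,b}(L_{s-a+e}).
\end{align*}
Let $z_e=\dim Z_e$ and $\beta_e=\dim Z_e/B_e$, and let $r$ be the rank of $Z_1/B_1\to Z_0/B_0$. Define $z'_e,\beta'_e,r'$ likewise, and define $\varepsilon,\gamma_0,\gamma_1$ by \eqref{eq_gamma}.

\begin{thm}\label{thm_Betti}
Over any field,
\[
P_W=P_{K_s}+P_{L_s}+\sum_{p,q\ge0}\ \sum_{a,b\ge1}\bigl(\gamma_0(\sigma)+t\gamma_1(\sigma)\bigr)\,t^{p+q}u^{p+a}v^{q+b}.
\]
\end{thm}

The proof needs one splitting of $A(R)$ that is compatible with all the $K_i$.

\begin{lem}\label{lem_splitting}
For $p\ge0$ and $a\ge1$, there is a descending chain of subspaces $(E_{p,a}^i)_{i\le s}$, constant for $i\le0$, such that
\[
A_{p+1,a-1}(K_i)=Z_{p+1,a-1}(K_i)\oplus E^i_{p,a}.
\]
The differential maps $E^i_{p,a}$ isomorphically onto $B_{p,a}(K_i)$.
\end{lem}
\begin{proof}
Choose any complement for $i=s$. A complement chosen for $K_{i+1}$ contains no non-zero cycle, so it extends to a complement for $K_i$. The last assertion holds for every complement of the cycles.
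\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Betti}]
Let $D_{p,a}=E^0_{p,a}\oplus Z_{p,a}(R)$, a subcomplex of $A(R)$. We have $Z_{0,a}(R)=A_{0,a}(R)$, and $Z_{p,0}(R)=0$ for $p\ge1$. Therefore
\[
A(R)=\kk\oplus\bigoplus_{p\ge0,\,a\ge1}D_{p,a}
\]
as complexes, where $\kk=A_{0,0}(R)$. Decompose $A(S)$ in the same way, using subspaces $E'^{\,i}_{q,b}$ and subcomplexes $D'_{q,b}$ adapted to $(L_i)$.

The Koszul complex of $W$ over $T$ is the subcomplex
\[
X=\bigoplus_{p,a,q,b\ge0}A_{p,a}(K_{s-b})\otimes A_{q,b}(L_{s-a})
\]
of $A(R)\otimes A(S)$. By Lemma \ref{lem_splitting}, each displayed summand is the direct sum of its intersections with the tensor products of the summands of $A(R)$ and $A(S)$. So the complex $X$ is the direct sum of its intersections with these tensor products.

The intersection of $X$ with $A(R)\otimes\kk$ is $\bigoplus_{p,a}A_{p,a}(K_s)\otimes(L_{s-a})_0$. This equals $A(K_s)$, since $(K_s)_a\neq0$ implies $a\ge s$. It contributes $P_{K_s}$. Likewise $\kk\otimes A(S)$ contributes $P_{L_s}$, and $X$ meets $\kk\otimes\kk$ in zero.

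It remains to treat $X_\sigma=X\cap(D_{p,a}\otimes D'_{q,b})$, which has internal bidegree $(p+a,q+b)$. The coefficients of $E^i_{p,a}$ have degree $a-1$, and those of $E'^{\,i}_{q,b}$ have degree $b-1$. Hence $X_\sigma$ is the direct sum of the four spaces
\[
E^{s-b+1}_{p,a}\otimes E'^{\,s-a+1}_{q,b},\qquad E^{s-b}_{p,a}\otimes Z'_1,\qquad Z_1\otimes E'^{\,s-a}_{q,b},\qquad Z_0\otimes Z'_0 .
\]
Identifying each complement with its image under $\partial$ turns $X_\sigma$ into
\[
0\to B_1\otimes B'_1\to(B_0\otimes Z'_1)\oplus(Z_1\otimes B'_0)\xrightarrow{\ \pi\ }Z_0\otimes Z'_0\to0 .
\]
The last term has homological degree $p+q$, and all components of the maps are inclusions up to sign. So the first map is injective, and
\[
\ker\pi\cong(B_0\otimes Z'_1)\cap(Z_1\otimes B'_0)=(B_0\cap Z_1)\otimes(B'_0\cap Z'_1).
\]
This space has dimension $(z_1-r)(z'_1-r')=z_1z'_1-\varepsilon(\sigma)$. It follows that
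\begin{align*}
\dim H_{p+q+1}(X_\sigma)&=z_1z'_1-\varepsilon(\sigma)-(z_1-\beta_1)(z'_1-\beta'_1)=\gamma_1(\sigma),\\
\dim H_{p+q}(X_\sigma)&=z_0z'_0-(z_0-\beta_0)z'_1-z_1(z'_0-\beta'_0)+z_1z'_1-\varepsilon(\sigma)=\gamma_0(\sigma).
\end{align*}
Summing over $\sigma$ gives the formula.
\end{proof}

The proof shows that $\gamma_0(\sigma)$ and $\gamma_1(\sigma)$ are non-negative. They take a simple form when $a>s$. Then $L_{s-a}=L_{s-a+1}=S$, so $\beta'_0=\beta'_1=r'=0$ and $z'_0=z'_1=\beta_{q,q+b}(\nn^b)$. Thus
\begin{equation}\label{eq_highrows}
\gamma_e(\sigma)=(\beta_e-r)\,\beta_{q,q+b}(\nn^b)\qquad\text{for $a>s$ and $e=0,1$.}
\end{equation}
This vanishes if also $b>s$. A symmetric formula holds for $b>s$.

\begin{cor}\label{cor_symbolic}
Theorem \ref{thm_main} holds.
\end{cor}
\begin{proof}
The formula follows from Theorem \ref{thm_Betti} and Lemmas \ref{lem_decomposition}(1) and \ref{lem_cycles}. In characteristic zero and in the monomial case, $r=0$ by Lemma \ref{lem_symbolic}(iv) if $b<s$. If $b\ge s$, then $r=0$ because $\Tor_p^R(R,\kk)_{p+a}=0$. Similarly $r'=0$. The last assertion now follows from Lemma \ref{lem_cycles}.
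\end{proof}

\begin{cor}\label{cor_ordinary}
Let $I\subseteq\mm^2$, $J\subseteq\nn^2$ and $s\ge1$. Put $K_i=\mm^{s-i}I^i$ for $1\le i\le s$. Let $Q_i$ be the series whose coefficient of $t^pu^j$ is the rank of $\Tor^R_p(K_{i+1},\kk)_j\to\Tor^R_p(K_i,\kk)_j$, and set
\[
\Phi_I=\sum_{i=1}^sP_{K_i}\bigl(P_{\nn^{s-i}}+tP_{\nn^{s-i+1}}\bigr)-(1+t)\sum_{i=1}^{s-1}Q_iP_{\nn^{s-i}},
\]
where $P_{\nn^0}=1$. Define $\Phi_J$ symmetrically. Then, over any field,
\[
P_{F^s}=P_{\mm^s}P_{\nn^s}+\Phi_I+\Phi_J .
\]
If $R/I$ or $S/J$ has depth zero, this series is also $P_{F^{(s)}}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm_Betti} to the chains of Lemma \ref{lem_decomposition}(2). Recall that $K_i$ and $L_i$ are generated in degrees greater than $s$ for $i\ge1$. If $a,b\le s$, then $z_1=z'_1=0$, and $z_0z'_0=0$ unless $a=b=s$. These terms add up to $P_{\mm^s}P_{\nn^s}$. By \eqref{eq_highrows}, the terms with $a>s$, together with $P_{K_s}$, add up to $\Phi_I$. The remaining terms give $\Phi_J$. In the depth zero case, $F^{(s)}=F^s$ by \cite[Lemma 3.2(2)]{DNS}.
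\end{proof}

In characteristic zero and for monomial ideals, the series $Q_i$ vanish. This vanishing is what underlies the Betti splittings of \cite{NV}.

\section{Depth and regularity of symbolic powers}\label{sect_reg}

The following bound answers \cite[Question 6.4]{DNS}.

\begin{thm}\label{thm_2s}
Let $I\subseteq\mm$ be a homogeneous ideal that is not generated by linear forms. Then $d(I^{(s)})\ge2s$ for all $s\ge1$.
\end{thm}

\begin{cor}\label{cor_reg}
Suppose that $R/I$ and $S/J$ have positive depth, and let $s\ge1$. Then $\depth(T/F^{(s)})=1$. If $I$ and $J$ are both generated by linear forms, then $\reg F^{(s)}=2s$. In all other cases,
\[
\reg F^{(s)}=\max_{i\in[1,s]}\bigl\{\reg I^{(i)}+s-i,\ \reg J^{(i)}+s-i\bigr\}.
\]
\end{cor}

We use the classical observation that secant lines bound the degrees of defining equations from below. What is needed is a line that meets the scheme defined by $I$ twice, inside an open set where $I^{(s)}$ and $I^s$ agree.

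\begin{lem}\label{lem_line}
Let $\kk$ be algebraically closed, let $I$ be as in Theorem \ref{thm_2s}, and let $w\in R$ be a non-zerodivisor on $R/I$. There are $\xi,\eta\in\kk^m$ and a polynomial $g\in\kk[\tau]$ of degree $2$ such that the map $\psi\colon R\to\kk[\tau]$, $f\mapsto f(\xi+\tau\eta)$, satisfies
\[
0\ne\psi(I)\subseteq(g)\quad\text{and}\quad\gcd(\psi(w),g)=1.
\]
\end{lem}
\begin{proof}
Let $Y\subseteq\kk^m$ be the zero set of $I$, and $U=\{\xi\in Y:w(\xi)\ne0\}$. As $w$ lies in no minimal prime of $I$, the set $U$ is dense in $Y$.

\textbf{Case 1:} $Y$ is not a linear subspace. Suppose that $Y$ contains the line through any two points of $U$. By density it then contains the line through any two points of $Y$. Since $0\in Y$, this makes $Y$ a linear subspace, a contradiction. So there are distinct points $\xi,\xi+\eta\in U$ whose line is not contained in $Y$. Take $g=\tau(\tau-1)$.

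\textbf{Case 2:} $Y$ is a linear subspace. After a change of coordinates, $P=\sqrt I=(x_1,\dots,x_c)$. By hypothesis $P/I\ne0$, and $w$ is a non-zerodivisor on this submodule of $R/I$. Hence $(P/I)_w\ne0$, and the support of $P/I$ contains a point $\xi\in U$. Let $\mm_\xi$ be its maximal ideal. By Nakayama's lemma, the image of $I$ in $P/\mm_\xi P$ is a proper subspace. The map
\[
f\longmapsto\Bigl(\frac{\partial f}{\partial x_1}(\xi),\dots,\frac{\partial f}{\partial x_c}(\xi)\Bigr)
\]
identifies $P/\mm_\xi P$ with $\kk^c$. So there is a non-zero $\eta\in\kk^c\times\{0\}$ such that every $f\in I$ has zero derivative at $\xi$ in the direction $\eta$. Thus $\psi(I)\subseteq(\tau^2)$. Also $\psi(I)\ne0$, because $\xi+\eta\notin Y$. Take $g=\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2s}]
Put $H=I^{(s)}$. Applying Lemma \ref{lem_symbolic}(i) to finitely many generators, we find a non-zerodivisor $w$ on $R/I$ with
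\[
I^s\subseteq H\subseteq I^s:w.
\]
We use nothing else about the homogeneous ideal $H$. These properties, the hypothesis on $I$ and the number $d(H)$ are all preserved by field extension, so we may assume that $\kk$ is algebraically closed.

Take $\psi$ and $g$ from Lemma \ref{lem_line}. Since $\psi(I^s)\ne0$, some minimal homogeneous generator $f$ of $H$ has $\psi(f)\neq0$. As $wf\in I^s$, the polynomial $g^s$ divides $\psi(w)\psi(f)$, and hence it divides $\psi(f)$. Therefore $\deg f\ge\deg\psi(f)\ge2s$.
\end{proof}

Next we read the size of the Betti table from Theorem \ref{thm_Betti}. In view of Lemma \ref{lem_decomposition}, this gives a common proof of \cite[Theorems 1.1 and 1.4]{DNS}.

\begin{prop}\label{prop_size}
In Notation \ref{notn_W}, suppose that $\mm^s\not\subseteq K_1$ and $\nn^s\not\subseteq L_1$. Then
\[
\reg W=\max_{i\in[1,s]}\{2s,\ \reg K_i+s-i,\ \reg L_i+s-i\}.
\]
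If moreover $R/K_i$ and $S/L_i$ have positive depth for $1\le i\le s$, then $\depth(T/W)=1$.
\end{prop}
\begin{proof}
The number $\gamma_e(\sigma)$ contributes to row $a+b-e$ of the Betti table of $W$. This is at most $2s$ if $a,b\le s$. If $a>s$ and $\gamma_e(\sigma)\ne0$, then $\beta_e\ne0$ by \eqref{eq_highrows}. So $i=s-b+e$ lies in $[1,s]$, and $a+b-e\le\reg K_i+s-i$. The case $b>s$ is symmetric. The terms $P_{K_s}$ and $P_{L_s}$ also obey the stated bound, so $\reg W$ is at most the right-hand side.

Take $\sigma=(m-1,s,n-1,s)$. Then $\beta_0=\beta'_0=r=r'=0$, so $\gamma_0(\sigma)=(z_0-z_1)(z'_0-z'_1)$. Choose a monomial $x_jf\notin K_1$ of degree $s$. The cycle $\partial(x_1\wedge\dots\wedge x_m\otimes f)$ lies in $Z_0$ and not in $Z_1$. Thus $z_0>z_1$, and likewise $z'_0>z'_1$. Hence
\begin{equation}\label{eq_corner}
\beta_{m+n-2,\,m+n-2+2s}(W)\ne0,
\end{equation}
and in particular $\reg W\ge2s$.

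Suppose that $\reg K_j+s-j>2s$ for some $j\in[1,s]$. Put $a=\reg K_j>s$ and choose $p$ with $\beta_{p,p+a}(K_j)\ne0$. Let $i\in[1,j]$ be the least index with $\beta_{p,p+a}(K_i)\ne0$. For $\sigma=(p,a,0,s-i+1)$ we have $\beta_1>0$ and $r=\beta_0=0$, so $\gamma_1(\sigma)>0$ by \eqref{eq_highrows}. Thus $\reg W\ge a+s-i\ge\reg K_j+s-j$. Together with the same argument for $L_j$, this proves the first assertion.

Since $Z_{p,a}(R)=0$ for $p\ge m$ and $Z_{q,b}(S)=0$ for $q\ge n$, only the numbers $\gamma_1(m-1,a,n-1,b)$ can contribute to $\Tor^T_{m+n-1}(W,\kk)$. Under the depth hypothesis, $\beta_1=\beta'_1=0$ for these indices, so they vanish. By \eqref{eq_corner}, $T/W$ then has projective dimension $m+n-1$, and so it has depth $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_reg}]
Proposition \ref{prop_size} applies to $F^{(s)}$ by Lemmas \ref{lem_decomposition}(1) and \ref{lem_symbolic}(ii). If $I$ is generated by linear forms, then $I^{(i)}=I^i$ has regularity at most $i$, and similarly for $J$. If one of the two ideals is not generated by linear forms, its $s$-th symbolic power has regularity at least $2s$ by Theorem \ref{thm_2s}.
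\end{proof}

\section{Regularity of large symbolic powers}\label{sect_large}

Part (iii) of the next theorem answers \cite[Question 6.7]{DNS} in the negative.

\begin{thm}\label{thm_large}
Let $I\subseteq\mm^2$ and $J\subseteq\nn^2$ be not both zero, with $R/I$ and $S/J$ of positive depth.
\begin{enumerate}[\quad\rm(i)]
\item Equality \eqref{eq_simple} holds for infinitely many $s$.
\item It holds for all $s$ if $I$ and $J$ are squarefree monomial ideals whose associated primes have height at most $2$.
\item Let $h\ge3$ and $\ell\ge2h^2$, or let $(h,\ell)=(3,6)$. If $I$ and $J$ are copies of the ideal $I_{h,\ell}$ of Notation \ref{notn_example} below, then for $q\gg0$ and $1\le j\le h-2$,
\[
\reg I^{(hq+j)}<\reg I^{(hq)}\quad\text{and}\quad\reg F^{(hq+j)}=\reg I^{(hq)}+j.
\]
\end{enumerate}
\end{thm}

Part (ii) rests on a strict form of Seyed Fakhari's monotonicity theorem for cover ideals \cite[Theorem 4.1]{SF}. The shift of exponents used below is analogous to his comparison of the polarizations of consecutive symbolic powers.

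\begin{lem}\label{lem_height2}
Let $I\ne(0)$ be a proper squarefree monomial ideal whose associated primes have height at most $2$. Then $\reg I^{(s+1)}\ge\reg I^{(s)}+1$ for all $s\ge1$.
\end{lem}
\begin{proof}
Choose $j$ and $\alpha\in\Z^m$ with $H^j_\mm(R/I^{(s)})_\alpha\ne0$ and $|\alpha|+j=\reg(R/I^{(s)})$. By Lemma \ref{lem_Takayama}, it suffices to find $\alpha'$ with
\[
|\alpha'|>|\alpha|,\qquad G_{\alpha'}=G_\alpha,\qquad\Ccc_{s+1}(\alpha')=\Ccc_s(\alpha).
\]
Call an index $i$ \emph{large} if $\alpha_i\ge s/2$. Below, $C$ denotes a member of $\Ccc$ disjoint from $G_\alpha$, so $|C|\le2$.

If there are large indices, obtain $\alpha'$ by adding $1$ at each of them. If $C$ has no large index, then $\alpha'(C)=\alpha(C)<s$. If it has one, then $\alpha'(C)=\alpha(C)+1$. If it has two, then $\alpha(C)\ge s$ and $\alpha'(C)\ge s+2$. In each case, $\alpha(C)<s$ if and only if $\alpha'(C)<s+1$.

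If there is no large index, then $\alpha(C)<s$ for every $C$. Since $\Ccc_s(\alpha)\ne\emptyset$, there is an index outside $G_\alpha$. Adding $1$ at this index gives the required $\alpha'$.
\end{proof}

The ideals in part (iii) are hypergraph analogues of the cover ideals of complete graphs with pendant edges. The latter were used in \cite{DHNT} to show that $\reg I^{(s)}$ need not be eventually linear.

\begin{notn}\label{notn_example}
Let $\ell>h\ge3$. For the rest of this section, $C$ runs over the $h$-element subsets of $[\ell]$, and $D$ runs over its $(h-1)$-element subsets. Write $c^+=\max\{c,0\}$.
\begin{itemize}
\item Let $R$ be the polynomial ring in $x_1,\dots,x_\ell$ and one further variable $w_D$ for each $D$. Put
\[
I=I_{h,\ell}=\bigcap_CP_C\ \cap\ \bigcap_D\bigl(P_D+(w_D)\bigr).
\]
This is a squarefree monomial ideal of pure height $h$, contained in $\mm^2$.
\item Put $N=\binom\ell{h-1}$ and $M=\binom{\ell-1}{h-2}$, so that $(h-1)N=\ell M$. Put
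\[
\rho(s)=Ns-(M-1)\bigl(s+(\ell-h)\lceil s/h\rceil\bigr).
\]
\item Let $\Acc_s$ be the set of $\alpha\in\{0,\dots,s\}^\ell$ with $\alpha(C)\ge s$ for all $C$. For $\alpha\in\Acc_s$, put
\[
\theta_\alpha=x^\alpha\prod_Dw_D^{(s-\alpha(D))^+},\qquad\varphi(\alpha)=\deg\theta_\alpha=|\alpha|+\sum_D(s-\alpha(D))^+ .
\]
\end{itemize}
\end{notn}

\begin{lem}\label{lem_upper}
We have $\reg I^{(s)}\le\max\{\varphi(\alpha):\alpha\in\Acc_s\}$.
\end{lem}
\begin{proof}
A monomial $x^\alpha\prod_Dw_D^{c_D}$ lies in $I^{(s)}$ if and only if $\alpha(C)\ge s$ and $\alpha(D)+c_D\ge s$ for all $C$ and $D$. These conditions persist when each $\alpha_i$ is replaced by $\min\{\alpha_i,s\}$. So the $\theta_\alpha$ with $\alpha\in\Acc_s$ generate $I^{(s)}$, though not minimally.

List them in order of non-increasing $|\alpha|$, and let $H_\alpha$ be the ideal generated by those preceding $\theta_\alpha$. We claim that
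\[
H_\alpha:\theta_\alpha=(x_i:\alpha_i<s).
\]
If $\alpha_i<s$, then raising $\alpha_i$ by $1$ gives an earlier $\alpha'\in\Acc_s$, and $\theta_{\alpha'}$ divides $x_i\theta_\alpha$. Conversely, any earlier $\alpha'$ has $\alpha'_i>\alpha_i$ for some $i$. For this $i$ we have $\alpha_i<s$, and $x_i$ divides $\theta_{\alpha'}/\gcd(\theta_{\alpha'},\theta_\alpha)$. This proves the claim.

Thus $I^{(s)}$ has a finite filtration with quotients $\bigl(R/(x_i:\alpha_i<s)\bigr)(-\varphi(\alpha))$. Such a quotient has regularity $\varphi(\alpha)$, and the bound follows.
\end{proof}

\begin{lem}\label{lem_optimization}
Every $\alpha\in\Acc_s$ satisfies $\varphi(\alpha)\le\max\{\rho(s),(\ell+M)s\}$. If $h=3$, then $\varphi(\alpha)\le\max\{\rho(s),\ell s\}$.
\end{lem}
\begin{proof}
By symmetry we may assume that $\alpha_1\le\dots\le\alpha_\ell$. Put $c=\alpha_h$ and $\lambda=\alpha_1+\dots+\alpha_h$. Then $\lambda\ge s$, and so $c\ge\lceil s/h\rceil$.

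\textbf{Case 1:} $(h-1)c>s$. For each $D$,
\[
s-\alpha(D)=\sum_{i\in D}\Bigl(\frac s{h-1}-\alpha_i\Bigr)\le\frac s{h-1}\,\bigl|D\cap[h-1]\bigr|.
\]
Each index lies in $M$ of the sets $D$. Hence $\sum_D(s-\alpha(D))^+\le Ms$, and $\varphi(\alpha)\le(\ell+M)s$.

If $h=3$, only the pairs $D$ meeting $\{1,2\}$ contribute, so
\[
\varphi(\alpha)=\max\{s,\alpha_1+\alpha_2\}+\sum_{j=3}^\ell\bigl(\alpha_j+(s-\alpha_1-\alpha_j)^++(s-\alpha_2-\alpha_j)^+\bigr).
\]
The first term is at most $2s$. The $j$-th summand equals one of $\alpha_j$, $s-\alpha_1$, $s-\alpha_2$ and $2s-(\alpha_1+\alpha_2+\alpha_j)$, so it is at most $s$. Hence $\varphi(\alpha)\le\ell s$.

\textbf{Case 2:} $(h-1)c\le s$. The function $\varphi$ is convex in each coordinate. So we can replace each $\alpha_j$ with $j>h$ by $c$ or by $s$ without decreasing $\varphi$. It therefore suffices to consider the vectors
\[
\alpha^e=(\alpha_1,\dots,\alpha_h,\underbrace{c,\dots,c}_{e-h},\underbrace{s,\dots,s}_{\ell-e}),\qquad h\le e\le\ell.
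\]
The difference
\[
\varphi(\alpha^{e+1})-\varphi(\alpha^e)=c-s+\sum_{E\subseteq[e],\ |E|=h-2}\bigl(s-c-\alpha^\ell(E)\bigr)^+
\]
is non-decreasing in $e$. Hence $\varphi(\alpha^e)$ is largest at $e=h$ or at $e=\ell$. Since $\alpha^e(D)\le(h-1)c\le s$ for $D\subseteq[e]$, we get
\begin{align*}
\varphi(\alpha^h)&=\lambda+(\ell-h)s+hs-(h-1)\lambda\le\ell s,\\
\varphi(\alpha^\ell)&=Ns-(M-1)\bigl(\lambda+(\ell-h)c\bigr)\le\rho(s).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop_example}
If $\ell\ge2h^2$, then $\reg I^{(s)}=d(I^{(s)})=\rho(s)$ for all $s\gg0$. If $(h,\ell)=(3,6)$, the same holds for all $s\ge8$.
\end{prop}
\begin{proof}
Put $c=\lceil s/h\rceil$. In the stated ranges, $(h-1)c\le s$. The vector $\alpha=(s-(h-1)c,c,\dots,c)$ then lies in $\Acc_s$ and has $\alpha(D)\le s$ for all $D$. So $\theta_\alpha$ has degree $\rho(s)$, and it has degree exactly $s$ in the variables of each prime $P_D+(w_D)$. Every variable belongs to one of these primes, so no proper divisor of $\theta_\alpha$ lies in $I^{(s)}$. Hence $\reg I^{(s)}\ge d(I^{(s)})\ge\rho(s)$.

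For the upper bound we use Lemmas \ref{lem_upper} and \ref{lem_optimization}. If $(h,\ell)=(3,6)$, then
\[
\rho(s)=11s-12\lceil s/3\rceil\ge7s-8\ge6s\qquad\text{for }s\ge8.
\]
If $\ell\ge2h^2$, then, using $M\ge\ell-1$, we have
\begin{equation}\label{eq_Nlarge}
N=\frac{\ell M}{h-1}>2(h+1)M\ge h(\ell+M).
\end{equation}
Since $\rho(s)=\frac{N+\ell}h\,s+O(1)$, it follows that $\rho(s)\ge(\ell+M)s$ for $s\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
Put $\mu(i)=\max\{\reg I^{(i)},\reg J^{(i)}\}-i$. By Corollary \ref{cor_reg},
\[
\reg F^{(s)}=s+\max_{i\in[1,s]}\mu(i).
\]
So \eqref{eq_simple} holds exactly when $\mu(s)\ge\mu(i)$ for all $i\in[1,s]$. By Theorem \ref{thm_2s}, $\mu(i)\ge i$. Thus $\mu$ is unbounded, which proves (i). In the situation of (ii), $\mu$ is non-decreasing by Lemma \ref{lem_height2}.

For (iii), the definition of $\rho$ gives $\rho(hq)=(N+\ell)q$ and
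\begin{equation}\label{eq_rho}
\rho(hq+j)=\rho(hq+h)-(h-j)(N-M+1)\qquad\text{for }1\le j\le h.
\end{equation}
Hence, for $1\le j\le h-2$,
\[
\rho(hq+j)-\rho(hq)\le N+\ell-2(N-M+1)=\ell+2M-2-N.
\]
The right-hand side is $-1$ if $(h,\ell)=(3,6)$, and it is negative by \eqref{eq_Nlarge} if $\ell\ge2h^2$. By Proposition \ref{prop_example}, this proves the inequality in (iii). It also gives $\mu(hq+j)<\mu(hq)$ for these $j$ and $q\gg0$.

Since $N>M$, formula \eqref{eq_rho} shows that $\rho(i)-i\le\rho(hq)-hq$ for all $i\le hq$. The finitely many $i$ not covered by Proposition \ref{prop_example} satisfy $\mu(i)<\mu(hq)$ once $q$ is large. So the maximum of $\mu$ on $[1,hq+j]$ is $\mu(hq)$, which is the equality in (iii).
\end{proof}

\begin{ex}
The ideal
\[
I=I_{3,6}=\bigcap_{1\le i<j<k\le6}(x_i,x_j,x_k)\ \cap\bigcap_{1\le i<j\le6}(x_i,x_j,w_{ij})
\]
involves $21$ variables. Over every field and for all $q\ge3$,
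\[
\reg I^{(3q)}=21q,\qquad\reg I^{(3q+1)}=21q-1,\qquad\reg I^{(3q+2)}=21q+10.
\]
The fiber product of two copies of $I$ has $\reg F^{(3q+1)}=21q+1$ for $q\gg0$.
\end{ex}

\section{Remarks and questions}\label{sect_remarks}

The correction term $\varepsilon(\sigma)=z_1z'_1-(z_1-r)(z'_1-r')$ in Theorem \ref{thm_main} is always non-negative. A single non-zero value therefore shows that the formula is false without it.

\begin{ex}\label{ex_char2}
Let $\chara\kk=2$, $R=\kk[x_1,x_2,x_3,x_4]$ and
\[
I=(x_1^2,\ x_2^2,\ x_3^2,\ x_1x_3,\ x_2x_3,\ x_1x_2+x_3x_4).
\]
These generators form a Gr\"obner basis for the lexicographic order, with initial ideal $(x_1,x_2,x_3)^2$. So $R/I$ is free over $\kk[x_4]$, and $x_4$ is a non-zerodivisor on it. Since
\[
x_4^2x_3^2=(x_1x_2+x_3x_4)^2+x_1^2x_2^2\in I^2,
\]
the minimal generator $x_3^2$ of $I$ lies in $I^{(2)}$. Let $J$ be a copy of $I$, and take $s=3$ and $\sigma=(0,2,0,2)$. Then $r=z_1\ge1$ and $r'=z'_1\ge1$, so $\varepsilon(\sigma)>0$.
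\end{ex}

This example does not exclude the possibility that the ranks $r$ and $r'$ can be recovered from Betti numbers. We have not decided the following.

\begin{quest}
In positive characteristic, and with $R/I$ and $S/J$ of positive depth, do $m$, $n$ and the Betti tables of the symbolic powers of $I$ and $J$ determine the Betti table of $F^{(s)}$?
\end{quest}

Let $I\subseteq\mm^2$ be a non-zero monomial ideal without embedded primes. Then $\reg I^{(s)}$ is eventually quasi-linear and $\reg I^{(s)}/s$ converges; see \cite{DHNT}. So $\reg I^{(s)}=\delta s+O(1)$ with $\delta\ge2$, and $\max_{i\in[1,s]}\{\reg I^{(i)}+s-i\}$ is attained with $s-i$ bounded in terms of $I$. By Theorem \ref{thm_large}(iii), no bound works for all squarefree monomial ideals at once.

\begin{quest}
Let $I$ be an arbitrary non-zero homogeneous ideal without embedded primes. Is there a constant $c$, depending on $I$, such that for every $s$ this maximum is attained at some $i\ge s-c$?
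\end{quest}

\end{document}
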